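# Uniform trace formulae for the breaking of arbitrary continuous symmetries

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive trace formulae that lead from a degenerate family of periodic orbits to the orbits surviving a perturbation, for any continuous symmetry and any number of degrees of freedom. Each Gutzwiller term is multiplied by a transition factor obtained from a finite order of perturbation theory. We prove error bounds that are uniform in the strength of the perturbation. Closed forms with relative error $O(\hbar)$ are given for SU(2) breaking in a generic two-dimensional well and for SO(3) breaking by a triaxial quadrupole field.

## 1 Introduction

Periodic orbit theory has one trace formula for isolated orbits [1] and another for the families that come with a continuous symmetry [2,3]. Neither describes the passage between the two. In the Hamiltonian

$$H_\epsilon=H_0+\epsilon H_1+\dots, \tag{1}$$

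let $H_0$ be symmetric and let the other terms break the symmetry. A family of $H_0$ then dissolves into a few orbits whose Gutzwiller amplitudes diverge for $\epsilon\to0$. Creagh's perturbative trace formula [4] is finite in this limit and applies to every symmetry, but it loses the phases of the orbits as $\epsilon$ grows. A uniform approximation must be accurate in both regimes and between them.

Such approximations have been found case by case. Tomsovic, Grinberg and Ullmo [5] treated a U(1) family that breaks into one stable and one unstable orbit. Brack, Meier and Tanaka [6] fitted perturbative integrals to orbit data, and so obtained formulae for two Hénon–Heiles potentials and for an axially deformed cavity. They stressed that these are not universal, and the review [7] records the lack of a general formula for higher symmetries.

Later work covers U(3) → SO(3) breaking in a quartic central potential [8], its perturbative extension to higher dimensions [9], the separable and standard Hénon–Heiles potentials [10,11], and bridge orbits in an integrable system [12]. We know of no uniform error bound for any of these formulae. The rigorous asymptotics of Ref. [13] concern oscillators with one particular scaling of the perturbation.

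In this paper we show that the general problem is solved by a formula of the type

$$\delta g\simeq{\rm Re}\sum_j G_jF_j . \tag{2}$$

Here $G_j$ is the usual term of the $j$-th surviving orbit, with its exact action and stability. The transition factor $F_j$ requires only perturbation theory. Correcting a ray contribution by such a factor is a familiar device in diffraction theory [14]. What is new is the construction of $F_j$ for a broken symmetry and the control of the error.

After setting up the trace integral (Sect. 2), we prove two general results (Sect. 3):

- If the lowest-order action shift already splits the family, $F_j$ depends on this shift alone. For a first-order shift the relative error is $O(\hbar)$, uniformly in $\epsilon$; see Eq. (10).
- For every analytic perturbation with non-degenerate orbits, however many orders the splitting takes, (2) holds with the same $O(1)$ remainder as Gutzwiller's formula, uniformly down to $\epsilon=0$; see Eq. (16).

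Sections 4 and 5 give closed forms for SU(2) and SO(3). For the quartic Hénon–Heiles potential we show that the formula of Ref. [6] has a relative error of order $\hbar^{1/2}$ at intermediate perturbations, where ours has $O(\hbar)$.

Like Ref. [6], we are concerned with gross-shell structure. The periods are kept bounded, and we stay below the first bifurcation.

## 2 The trace integral over an orbit family

Let $H_\epsilon(\rho)$ be smooth in $\epsilon$ and in $\rho=(q,p)\in\mathbb R^{2N}$, with flow $\Phi^t$ and Weyl quantization $\hat H$. We assume compact energy shells near $E$ and the usual symbol bounds [15]. A potential with escape saddles is understood to be modified outside its well.

We consider one family of $H_0$ at a regular energy $E$, with period $T\neq0$, under three assumptions:

(a) The family fills a compact connected manifold $Z$. Its orbits share a primitive period, of which $T$ may be a multiple. They therefore form a compact manifold $M$, of dimension $d$.

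(b) The family is clean. That is, $dH_0(u)=0$ and $(d\Phi^T-1)u+\tau\dot\rho=0$ imply that $\tau=0$ and that $u$ is tangent to $Z$.

(c) On $Z$, the matrix $d\Phi^T$ has no eigenvalue $-1$.

Examples are the isotropic oscillator, with $M=\mathbb{CP}^{N-1}$, and non-degenerate resonant tori. Others are the radial, circular and rosette orbits of a generic central potential, with $M=\mathbb{RP}^2$, $S^2$ and ${\rm SO}(3)/C_n$.

The family contributes $\delta g={\rm Re}\,\mathcal G$ to the level density, where

$$\mathcal G=\frac1{\pi\hbar}\int dt\,h(t)\,e^{iEt/\hbar}\,{\rm Tr}\big[f(\hat H)e^{-it\hat H/\hbar}\big]. \tag{3}$$

The smooth cut-offs $h$ and $f$ equal one near $T$ and $E$, respectively. We assume that no other family has its period in the support of $h$; otherwise the contributions are added.

At $\epsilon=0$ the leading term is $\mathcal Ae^{iS_0/\hbar}$, with $\mathcal A=A_0e^{-i\pi\sigma_0/2}$ and $A_0\propto\hbar^{-1-d/2}$. At fixed $\epsilon>0$, if the orbits are non-degenerate, one has [1,15,16]

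$$\mathcal G=\sum_jG_j+O(1),\qquad G_j=A_je^{iS_j/\hbar-i\pi\sigma_j/2},\qquad A_j=\frac{T_j}{\pi\hbar\,|\det(1-\mathsf M_j)|^{1/2}}. \tag{4}$$

Here $T_j$ is the primitive period and $\mathsf M_j$ the stability matrix.

Our starting point is the following representation, proved in the appendix. Uniformly for $0\le\epsilon\le\epsilon_0$, with a small $\epsilon_0$ independent of $\hbar$,

$$\mathcal G=\mathcal A\int_M a(z,\epsilon,\hbar)\,e^{iW(z,\epsilon)/\hbar}\,d\mu(z)+O(\hbar^\infty),\qquad a\sim a_0+\hbar a_1+\dots \tag{5}$$

The functions $W$ and $a_l$ are smooth in $(z,\epsilon)$ and have three properties.

(i) $W(z,0)=S_0$ and $a_0(z,0)=1$. The normalized measure $\mu$ is invariant under the linear canonical symmetries of $H_0$. The functions $W$ and $a_0$ respect any compact group of such symmetries of $H_\epsilon$.

(ii) The critical points of $W$ are the surviving periodic orbits. Their leading stationary-phase contributions are the terms $G_j$, or the family terms of Ref. [3] if a symmetry remains.

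(iii) Suppose that a Hamiltonian change of variables near the identity brings (1) to the form $H_0+\epsilon^k\bar H+O(\epsilon^{k+1})$. Then $W=S_0+\epsilon^kw+O(\epsilon^{k+1})$, with $w=-\oint\bar H\,dt$.

The phase $W$ is a version of Weinstein's reduced action [17]. Truncating (5) gives Creagh's formula

$$\mathcal G\simeq\mathcal Ae^{iS_0/\hbar}\mathcal M(x),\qquad \mathcal M(x)=\int_Me^{ixw}d\mu,\qquad x=\epsilon^k/\hbar, \tag{6}$$

which breaks down once $\epsilon x$ is of order one.

A general uniform formula cannot be built from the $G_j$ alone. A small change of $H_1$ away from the surviving orbits alters $\mathcal M(x)$ but none of the $G_j$. Some perturbative input is therefore necessary.

## 3 Uniform approximations for arbitrary symmetries

### 3.1 Breaking at a single order

Assume that the critical set of $w$ consists of connected manifolds $C_j$, with codimensions $c_j$, critical values $w_j$ and non-degenerate normal Hessians. Assume also that each $C_j$ is an orbit of a compact group preserving $w$ and $\mu$. For isolated critical points the trivial group will do.

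Choose smooth invariant functions $\chi_j\ge0$ with $\sum_j\chi_j=1$ and $\chi_j=1$ near $C_j$. We define

$$P_j(x)=\int_M\chi_j\,e^{ixw}d\mu,\qquad F_j(x)=\frac{P_j(x)}{\Gamma_j(x)}, \tag{7}$$

where $\Gamma_j\propto x^{-c_j/2}e^{ixw_j}$ is the leading stationary-phase term of $P_j$.

We insert the same partition into (5) and write $W=S_0+\epsilon^kw_\epsilon$. Near $C_j$, let $\theta\in C_j$, and let $y$ be a normal coordinate measured from the critical point of $w_\epsilon$ in the normal fibre. Taylor's formula gives $w_\epsilon=v_j(\theta,\epsilon)+\frac12\,y\cdot By$, with a symmetric matrix $B(\theta,y,\epsilon)$. Put $B_0=B(\theta,0,0)$ and take $(B_0^{-1}B)^{1/2}y$ as the new $y$. Then

$$w_\epsilon=v_j(\theta,\epsilon)+\tfrac12\,y\cdot B_0(\theta)\,y,\qquad v_j(\theta,0)=w_j. \tag{8}$$

These coordinates are smooth in $\epsilon$ and respect the group at $\epsilon=0$.

Write $a_0\,d\mu=b(\theta,y,\epsilon)\,d\theta\,dy$, with $d\theta$ the normalized invariant measure on $C_j$. Put $\beta=b(\theta,0,\epsilon)/b(\theta,0,0)$. The leading stationary-phase term from the integration over $y$ is

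$$G_j=\mathcal Ae^{iS_0/\hbar}\,Y_j\,\Gamma_j,\qquad Y_j=\int_{C_j}\beta\,e^{ix(v_j-w_j)}d\theta=1+O\big(\epsilon(1+x)\big). \tag{9}$$

If $C_j$ is a point, or an orbit of a symmetry of $H_\epsilon$, property (ii) identifies this with the standard term of the surviving orbit or family.

We now compare the $j$-th piece of (5) with $G_jF_j=\mathcal Ae^{iS_0/\hbar}Y_jP_j$. An invariant cut-off $\psi(y)$, supported where $\chi_j=1$, divides the piece into a near part and a far part.

*Near part.* We have $b(\theta,y,\epsilon)=\beta\,b(\theta,y,0)+\epsilon b'$, where $b'$ is smooth and vanishes at $y=0$. By invariance, the $y$ integral of $\psi\,b(\theta,y,0)\,e^{ixy\cdot B_0y/2}$ does not depend on $\theta$. The first term therefore gives exactly $Y_j$ times the near part of $P_j$. The second has no leading stationary-phase contribution and is $O(\epsilon(1+x)^{-c_j/2-1})$.

*Far part.* Here $w_\epsilon$ has no critical point. By partial integration, the integral and its $\epsilon$ derivative at fixed $x$ are $O((1+x)^{-n})$ for every $n$. With (9), the integral equals $Y_j$ times the far part of $P_j$, up to $O(\epsilon(1+x)^{-n})$.

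*Higher amplitudes.* By (8), the difference $a-a_0$ contributes $O(\hbar(1+x)^{-c_j/2})$.

Adding these estimates, we have proved that for all $0<\epsilon\le\epsilon_0$ and small $\hbar$,

$$\boxed{\;\mathcal G=\sum_jG_jF_j(x)+O\!\left(\mathcal N\Big[\hbar+\frac{\epsilon}{1+x}\Big]\right),\qquad \mathcal N=A_0\,(1+x)^{-\min_jc_j/2}.\;} \tag{10}$$

The envelope $\mathcal N$ is the size of the family term for $x\lesssim1$. For $x\gg1$ it is the size of the largest surviving orbit or family term. Relative errors will always refer to it.

Since $\epsilon/(1+x)\le\hbar^{1/k}$, the relative error is $O(\hbar^{1/k})$, and $O(\hbar)$ for $k=1$. At fixed $\epsilon$ we have $F_j=1+O(\hbar)$, so the formula remains valid beyond $\epsilon_0$ wherever (4) is.

If $C_j$ is only split at a higher order, $G_j$ is again an integral of the type (5), now over $C_j$. Provided its leading action shift meets the assumptions above, (10) can be applied to it in turn. The transition factors then multiply.

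### 3.2 Equivalent forms

Two consequences of (10) will give us closed expressions. In both we take $k=1$.

**Other decompositions of the modulation factor.** Suppose that $\sum_jP_j'=\mathcal M$ and that $P_j'-P_j=O(x^{-1}(1+x)^{-n})$ for every $n$. Then we may use $F_j=P_j'/\Gamma_j$ in (10). Indeed, by (9) the sum changes by

$$\mathcal Ae^{iS_0/\hbar}\sum_j(Y_j-1)(P_j'-P_j)=O\big(\hbar A_0(1+x)^{1-n}\big).$$

The condition at large $x$ is automatic if the $w_j$ are distinct and each $P_j'e^{-ixw_j}$ has an asymptotic expansion in powers of $x^{-1/2}$. This follows order by order from the linear independence of the functions $e^{ixw_j}$.

For the U(3) → SO(3) problem of Ref. [8], one has $c_j=2$ and $\mathcal M=\sum_j\Gamma_j$ exactly. We may then take $F_j=1$, which proves the prescription used there.

**Fitted integrals.** Let $w$ have isolated critical points $z_j$, and choose smooth functions $p_j$ with $p_j(z_l)=\delta_{jl}$. Consider

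$$\mathcal G_{\rm fit}=\mathcal A\int_M\Big(1+\sum_j\zeta_j'p_j\Big)\exp\frac i\hbar\Big[S_0+\epsilon\Big(w+\sum_j\zeta_jp_j\Big)\Big]\,d\mu . \tag{11}$$

At $\zeta=0$, the Jacobian of the critical values of $w+\sum\zeta_jp_j$ with respect to $\zeta$ is the unit matrix. Hence there are unique smooth $\zeta_j=O(\epsilon)$ for which the stationary values of the phase are the exact actions $S_j$. A linear system, whose matrix is close to the unit matrix, then gives $\zeta_j'=O(\epsilon)$ such that the stationary-phase terms equal the $G_j$.

Now (11) is an integral of the type (5) with the same $w$ and the same $G_j$. Applying (10) to both integrals gives $\mathcal G=\mathcal G_{\rm fit}+O(\hbar\mathcal N)$.

This is the fitting idea of Refs. [5,6], now proved for every symmetry. For $w\propto\cos\phi$ on a circle and $p_{1,2}=(1\pm\cos\phi)/2$, Eq. (11) is the formula of Ref. [5].

### 3.3 Breaking at arbitrary order

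We now drop all assumptions on $w$. We require only that, for some $m$,

$$|\nabla W|+s(\nabla^2W)\ge\delta:=\epsilon^m\qquad\text{on }M\text{ for }0<\epsilon\le\epsilon_0, \tag{12}$$

where $s$ denotes the smallest singular value. The appendix shows that *(12) always holds if $H_\epsilon$ is analytic in $(\rho,\epsilon)$ near $Z$ and the orbits near $Z$ are non-degenerate for small $\epsilon>0$.*

Put $L=6+d/2$. Choose an integer $K$ with $K+1\ge mL(2+d/2)$, and set $\eta=\epsilon^{K+1}$. Let $\tilde W$ be the Taylor polynomial of $W$ of degree $K$ in $\epsilon$. Let $\tilde a$ be that of $a_0+\dots+\hbar^na_n$, with $n=\lceil d/2\rceil$. Their coefficients involve only finitely many derivatives of $H_\epsilon$ along the unperturbed orbits. The omitted powers of $\hbar$ contribute $O(A_0\hbar^{1+d/2})=O(1)$ to (5), and we drop them.

By (12) and Newton's method, a point with $|\nabla W|\le c\delta^2$ lies within $O(c\delta)$ of a critical point, if $c$ is small. The critical points $z_j$ have $\|(\nabla^2W)^{-1}\|\le1/\delta$. They are therefore separated by distances $\gtrsim\delta$, and their number does not depend on $\epsilon$. Outside balls of radius proportional to $\delta$ around them, $|\nabla W|\gtrsim\delta^2$. The same holds for $\tilde W$, whose critical points are $\tilde z_j=z_j+O(\eta/\delta)$.

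Choose a partition of unity with $\chi_j=1$ on a ball of radius $c\delta$ about $\tilde z_j$, and with $l$-th derivatives $O(\delta^{-l})$. We define

$$\tilde I_j=\mathcal A\int_M\chi_j\,\tilde a\,e^{i\tilde W/\hbar}d\mu,\qquad F_j=\tilde I_j/\tilde G_j, \tag{13}$$

where $\tilde G_j$ is the leading stationary-phase term of $\tilde I_j$. Let $I_j$ be the same integral without tildes. We shall show that

$$I_j-(G_j/\tilde G_j)\,\tilde I_j=O(A_0\hbar^{1+d/2}). \tag{14}$$

At the critical points, the two phases differ by $O(\eta)$. The amplitudes and Hessians differ by $O(\eta/\delta)$, and the inverse Hessians by $O(\eta/\delta^3)$.

*The region $\hbar\ge\delta^L$.* Here $\eta\le\hbar^{2+d/2}$. We have

$$I_j-\tilde I_j=O(A_0\eta/\hbar),\qquad \tilde I_j=O(A_0),\qquad G_j/\tilde G_j=1+O(\eta/\hbar+\eta/\delta^2).$$

Since $\delta^2\ge\delta^L$, both $\eta/\hbar$ and $\eta/\delta^2$ are at most $\hbar^{1+d/2}$. This gives (14).

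*The region $\hbar\le\delta^L$.* Outside the ball about $z_j$, each partial integration gains a factor $\hbar/\delta^4\le\hbar^{1/3}$. This part is therefore $O(\hbar^\infty)$.

Inside the ball we substitute $y\to(B_0^{-1}B)^{1/2}y$ as before, now with $B_0=\nabla^2W(z_j)$. In the variable $y/\delta$ this map is close to the identity and has bounded derivatives. The phase becomes quadratic, with large parameter $\Lambda=\delta^2/\hbar$.

For a quadratic phase, the stationary-phase series truncated after two terms has a remainder bounded by $(\|B_0^{-1}\|/\Lambda)^{d/2+2}$ times a fixed Sobolev norm of the amplitude [18, Lemma 7.7.3]. Including the volume factor $\delta^d$, we obtain

$$I_j=G_j(1+\hbar\gamma_j)+O\big(A_0(\hbar/\delta)^{d/2}\hbar^2\delta^{-6}\big)+O(\hbar^\infty), \tag{15}$$

and likewise with tildes. The remainder is $O(A_0\hbar^{1+d/2})$ by the choice of $L$.

The coefficient $\gamma_j$ is a cubic polynomial in the inverse Hessian. Its coefficients are smooth functions of the derivatives of $W$ and $a$ at $z_j$. Hence $\gamma_j-\tilde\gamma_j=O(\eta\delta^{-5})$. Since $|G_j|\lesssim A_0(\hbar/\delta)^{d/2}$ and $\eta\le\delta^{5+d/2}$, the term $G_j\hbar(\gamma_j-\tilde\gamma_j)$ is also $O(A_0\hbar^{1+d/2})$. Finally $|G_j/\tilde G_j|\le2$, and (14) follows.

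Summing over $j$, we have proved that under condition (12), with the factors (13),

$$\boxed{\;\mathcal G=\sum_jG_jF_j+O(1)\qquad\text{uniformly for }0<\epsilon\le\epsilon_0 .\;} \tag{16}$$

This is the remainder of Gutzwiller's formula (4). It now holds all the way to the symmetric limit, where $\mathcal G$ is of order $\hbar^{-1-d/2}$. The order $K$ is independent of $\hbar$ and $\epsilon$, though our bound for it is far from economical.

One may also form $\tilde a$ from the classical amplitude $a_0$ alone. The proof then applies to (5) with $a$ replaced by $a_0$, and what is omitted is the usual $\hbar$ correction to the amplitude.

## 4 Uniform approximations for SU(2) breaking

### 4.1 The general two-dimensional well

Consider any smooth Hamiltonian with a minimum at which the two frequencies are equal. After rescaling, it reads $H_0+\epsilon H^{(3)}+\epsilon^2H^{(4)}+\dots$, where $H^{(l)}$ is homogeneous of degree $l$. Here $M$ is the sphere of unit vectors $\mathbf n$, the measure is $d\mu=d\Omega/4\pi$, and $\mathcal A=A_0=2E/(\hbar\omega)^2$.

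The map $(\rho,\epsilon)\to(-\rho,-\epsilon)$ preserves $H_\epsilon$ and acts trivially on $M$. Thus $W$ and $a_0$ are smooth functions of the scaled energy $e\propto\epsilon^2$, which we use as the perturbation parameter.

Averaging removes $H^{(3)}$ and leaves a quartic polynomial invariant under the oscillator flow. Such a polynomial has degree at most two in $\mathbf n$ (see, e.g., [19]). Hence $k=1$ in the parameter $e$, and in principal axes

$$w=\sum_{l=1}^3(\kappa_ln_l^2+2\lambda_ln_l). \tag{17}$$

A special case of this function was proposed in Ref. [12] as a normal form for bridge orbits. We take the generic case, with distinct $\kappa_l$ and non-degenerate critical points.

Let $\mathcal P$ be the six-dimensional space of polynomials of the form (17). On the critical set, the equation $\mathbf n\times\nabla w=0$ expresses each product $n_ln_m$ with $l\ne m$ as a linear function. Together with $|\mathbf n|^2=1$, this reduces every polynomial to an element of $\mathcal P$.

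Polynomials take arbitrary values on a finite set. It follows that there are at most six orbits, and that the $p_j$ in (11) can be chosen in $\mathcal P$. We obtain

$$\delta g={\rm Re}\int\frac{d\Omega}{4\pi}\,P(\mathbf n)\,e^{iQ(\mathbf n)/\hbar}+O\Big(\frac{\hbar A_0}{1+x}\Big),\qquad P,Q\in\mathcal P. \tag{18}$$

Now let $\kappa_l,\lambda_l$ denote the coefficients of $Q$. With a Lagrange multiplier $t$, the fitting conditions for orbit $j$ are

$$(\kappa_l-t)n_l+\lambda_l=0,\qquad Q(\mathbf n)=S_j,\qquad P(\mathbf n)=\frac{4A_j}\hbar\Big|\sum_ln_l^2\prod_{m\ne l}(\kappa_m-t)\Big|^{1/2}. \tag{19}$$

The last condition uses that the Hessian of $Q$ is the restriction of $2\,{\rm diag}(\kappa_l-t)$ to the plane normal to $\mathbf n$.

With six orbits, these equations determine $P$ and $Q$, and perturbation theory only selects the branch of the solution. With fewer orbits, the remaining parameters keep their perturbative values, as in (11).

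The integral in (18) is a combination of first derivatives of one function, the Fisher–Bingham integral

$$\int\frac{d\Omega}{4\pi}\,e^{i\sum(\kappa_ln_l^2+2\lambda_ln_l)}=\frac{\sqrt\pi}2\int_{1-i\infty}^{1+i\infty}\frac{d\tau}{2\pi i}\,e^\tau\prod_{l=1}^3\frac{e^{-\lambda_l^2/(\tau-i\kappa_l)}}{\sqrt{\tau-i\kappa_l}}. \tag{20}$$

This representation is known in statistics [20]. It follows by inserting $e^{-\tau|\mathbf n|^2}$, doing the Gaussian integral over $\mathbb R^3$, and inverting the Laplace transform in $|\mathbf n|^2$. Thus (20) plays for all generic wells the role that the Bessel function plays for U(1).

### 4.2 Fourfold symmetry and the quartic Hénon–Heiles potential

Let $n_2$ be the component along the angular momentum. Time reversal changes the sign of $n_2$, and a rotation of the plane by $\pi/2$ changes the signs of $n_1$ and $n_3$. For every potential with fourfold symmetry we therefore have $\lambda_l=0$. The orbits form three symmetry-related pairs at the ends of the principal axes, and we count each pair as one term.

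Replace $\kappa_l$ by $x\kappa_l$ in (20). We wrap the contour around the three horizontal cuts $\tau=ix\kappa_j-s$, $s>0$. With $\{j,l,m\}=\{1,2,3\}$ and $X_{jl}=x(\kappa_j-\kappa_l)$, this gives exactly

$$\mathcal M(x)=\sum_{j=1}^3\Gamma_j\,F(X_{jl},X_{jm}),\qquad \Gamma_j=\frac{e^{ix\kappa_j}}{2\sqrt{iX_{jl}}\sqrt{iX_{jm}}}, \tag{21}$$

where

$$F(X,Y)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-s}\,ds}{\sqrt s\,\sqrt{1+is/X}\,\sqrt{1+is/Y}} . \tag{22}$$

All roots are principal. For large arguments, Watson's lemma gives $F\sim1-\frac i4(X^{-1}+Y^{-1})+\dots$.

For $|X|$ and $|Y|$ comparable to $x$, taking absolute values in (22) yields

$$|F|\lesssim\min(1,x^{1/2}),\qquad |X\partial_XF|+|Y\partial_YF|\lesssim\min(x^{1/2},x^{-1}).$$

By the first bound, (21) is an admissible decomposition in the sense of Sect. 3.2.

Next we replace $X_{jl}$ by $(S_j-S_l)/\hbar=X_{jl}(1+O(e))$. By the second bound and $|G_j|\lesssim A_0/x$, this changes the sum by $O(\hbar A_0/(1+x))$. The final result is

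$$\boxed{\;\delta g={\rm Re}\sum_{j=1}^3A_j\,e^{iS_j/\hbar-i\pi\sigma_j/2}\,F\Big(\frac{S_j-S_l}\hbar,\frac{S_j-S_m}\hbar\Big)+O\Big(\frac{\hbar A_0}{1+x}\Big).\;} \tag{23}$$

It contains only Gutzwiller data, and it is the same for all fourfold potentials with distinct $\kappa_l$.

We compare it with Ref. [6] for the potential $\frac12r^2-\frac\alpha4r^4\cos4\varphi$, with $e=4\alpha E$. Here $w\propto n_1^2-n_3^2$, and the orbits are the librations $A_1$, $A_2$ and the rotation $C$. Put $\bar S=(S_{A_1}+S_{A_2})/2$, and normalize $x$ as $(S_{A_1}-S_{A_2})/2\hbar$.

The formula in Sect. 3.1 of Ref. [6] is the real part of

$$\mathcal G'+\big(e^{iS_C/\hbar}-e^{i\bar S/\hbar}\big)\,2xA_C\,\mathcal M_-(x), \tag{24}$$

where

$$\mathcal G'=2x\,e^{i\bar S/\hbar}\int\big(\sqrt2A_{A_1}n_1^2+A_Cn_2^2+\sqrt2A_{A_2}n_3^2\big)\,e^{ix(n_1^2-n_3^2)}d\mu,$$

$$\mathcal M_-=\frac\pi{4\sqrt2}\big[J_{-1/4}J_{1/4}-J_{-3/4}J_{3/4}\big]\Big(\frac x2\Big)=\frac1{2x}-\frac{\cos x}{2\sqrt2\,x^2}+O(x^{-3}).$$

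The integral $\mathcal G'$ is of the type (5). It has the correct orbit data, except that $\bar S$ stands in place of $S_C$. We apply (23) to both $\mathcal G'$ and $\mathcal G$, and note that $F=1+O(x^{-2}+\hbar)$ for orbit $C$. For $x\gg1$, the error of the formula of Ref. [6] is therefore

$$-\frac{A_C\cos x}{\sqrt2\,x}\Big[\cos\frac{S_C}\hbar-\cos\frac{\bar S}\hbar\Big]+O\big(A_C(x^{-2}+\hbar)\big). \tag{25}$$

It remains to find $\bar S-S_C$. Ref. [6] gives $\bar S=S_0(1+\frac{35}{1024}e^2+\dots)$. With $z=q_1+iq_2$, the equation of motion is $\ddot z+z=\alpha\bar z^3$. The ansatz $z=Re^{i\nu t}+R'e^{-3i\nu t}+\dots$ gives, to leading order,

$$R'=-\alpha R^3/8,\qquad \nu=1+3\alpha^2R^4/16,\qquad E=R^2.$$

Integrating the period over $E$ yields $S_C=S_0(1-e^2/256+\dots)$, so that $\bar S-S_C=\frac{39}{1024}e^2S_0+O(e^3)$.

For $e\sim\hbar^{1/2}$, the bracket in (25) oscillates with an amplitude of order one, while $x\sim\hbar^{-1/2}$. The relative error of the earlier formula is then of order $\hbar^{1/2}$, against $O(\hbar)$ for (23). Its origin is a pair of terms with actions $S_C\pm\hbar x$, which belong to no periodic orbit.

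### 4.3 The standard Hénon–Heiles potential

For the cubic potential, $w\propto5-7n_2^2$ [21]. Its critical set consists of the poles, which give orbit $C$, and the equator, which contains the orbits $A$ and $B$. Two cuts in (20) now merge into a pole, and (21) becomes

$$\int_0^1e^{-iXu^2}du=\frac12\sqrt{\frac\pi{iX}}+\frac{i\,e^{-iX}}{2X}\,F(-X,-X).$$

The argument that led to (23) gives

$$\mathcal G=G_{\rm eq}+G_C\,F(-X,-X)+O\big(\hbar A_0(1+x)^{-1/2}\big),\qquad X=(S_A-S_C)/\hbar . \tag{26}$$

Here $G_{\rm eq}$ is the integral (9) over the equator. The SU(2) problem is thereby reduced to a U(1) problem for the orbits $A$ and $B$.

The potential is analytic, and its eight short orbits are non-degenerate at low energy [21,22]. Section 3.3 therefore also applies, and gives a formula in terms of $A$, $B$ and $C$ with remainder $O(1)$.

## 5 Triaxial quadrupole deformations of a spherical potential

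Let $H_0=\frac12p^2+U(r)$ and $H_1=V(r)\sum_l\beta_lq_l^2$, with three distinct $\beta_l$ of sum zero. Assume that $c=\oint V(r)\,r^2dt$ does not vanish on the family considered.

For a radial orbit with direction $\mathbf n$, property (iii) gives $w=-c\sum_l\beta_ln_l^2$.

Now take a circle, or a rosette with at least threefold rotational symmetry, and let $\mathbf n$ be its unit normal. The tensor $\oint V\,\mathbf q\otimes\mathbf q\,dt$ is isotropic in the plane of the orbit, so it equals $\frac c2(1-\mathbf n\otimes\mathbf n)$. Hence $w=\frac c2\sum_l\beta_ln_l^2$.

In all three cases $\mathbf n$ is uniformly distributed, and $\mathcal M$ is again given by (21). The critical manifolds consist of the orbits with $\mathbf n$ along a coordinate axis. For radial and circular orbits they are points. For rosettes they are circles, generated by turning an orbit within its own plane, and this rotation preserves $w$ and $\mu$.

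The derivation of (23) therefore applies without change:

$$\mathcal G=\sum_{j=1}^3G_j\,F\Big(\frac{S_j-S_l}\hbar,\frac{S_j-S_m}\hbar\Big)+O\Big(\frac{\hbar A_0}{1+x}\Big). \tag{27}$$

For radial and circular orbits, $G_j$ is the Gutzwiller term, with both senses of rotation included for the circles. For rosettes, $G_j$ is the U(1) integral (9) for the orbits in the $j$-th symmetry plane, and $S_j$ may be the action of any of them. The axial symmetry assumed in Ref. [6] is not needed.

## 6 Summary

We have shown that a uniform trace formula for a broken continuous symmetry is obtained by multiplying the terms of the surviving orbits by perturbative transition factors. Equation (10) needs only Creagh's lowest-order action shift, and has relative error $O(\hbar)$ when this shift is of first order. Equation (16) covers every analytic perturbation of a family satisfying (a)–(c) whose surviving orbits are non-degenerate, and it retains Gutzwiller's remainder.

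For SU(2), all generic wells are described by the single integral (20). Fourfold potentials and triaxial quadrupole deformations of spherical potentials share the transition function (22).

Bifurcations at finite $\epsilon$ and periods growing as $\hbar\to0$ are not treated. Our proof of (5) also assumes a smooth Hamiltonian and does not cover the hard-walled cavity of Ref. [6]. Section 3 uses only the form of (5), however, and applies to any such integral extracted from a multiple-reflection expansion [2].

## Appendix: Reduction to the manifold of orbits

### A.1 The phase

For bounded $t$, the operator $f(\hat H)e^{-it\hat H/\hbar}$ is a Fourier integral operator associated with $\Phi^t$ [15,23]. Its phases and amplitudes solve Hamilton–Jacobi and transport equations, and so depend smoothly on $\epsilon$. Up to $O(\hbar^\infty)$, only a neighbourhood of $Z\times\{T\}$ contributes to (3).

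Put $\rho'=\Phi^t\rho$, $\xi=\rho'-\rho$ and $\bar\rho=(\rho+\rho')/2$. By (c), $\bar\rho$ can replace $\rho$ as a coordinate near $Z$. The Weyl symbol of the propagator then has WKB form, with the centre generating function as its phase [24]. Integrating the symbol over phase space gives

$$\mathcal G=\hbar^{-N-1}\!\int b\,e^{i\Psi/\hbar}d\rho\,dt+O(\hbar^\infty),\qquad \Psi=\oint p\,dq+t\,(E-H_\epsilon(\rho)). \tag{A1}$$

The loop is the trajectory from $\rho$ to $\rho'$, closed by a straight segment. The amplitude $b$ has compact support and an expansion in powers of $\hbar$. Near $Z$, its leading term is non-zero and has constant phase.

Differentiation gives

$$d\Psi=\xi_p\cdot d\bar q-\xi_q\cdot d\bar p+(E-H_\epsilon)\,dt. \tag{A2}$$

The critical points are thus the periodic orbits of energy $E$. Let $\mathcal J$ be the ideal of smooth functions generated by the first derivatives of $\Psi$, or equivalently by $\xi$ and $E-H_\epsilon$.

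Let $X$ be the Hamiltonian vector field of $H_\epsilon$, acting on $\rho$. By (A2), the trapezoidal rule and energy conservation,

$$X\Psi=\tfrac12\big[dH_\epsilon(\rho)+dH_\epsilon(\rho')\big]\xi\in\mathcal J^2 . \tag{A3}$$

### A.2 Integration across and along the orbits

*Normal directions.* Let $y$ denote the $2N-d$ coordinates normal to $Z\times\{T\}$. By (b), $\partial_y^2\Psi$ is invertible, so $\partial_y\Psi=0$ defines a manifold $Z_\epsilon\cong Z$. Stationary phase in $y$, which is uniform in $\epsilon$, leaves an integral over $Z_\epsilon$. Its prefactor is $\hbar^{-1-d/2}$ and its phase is $V=\Psi|_{Z_\epsilon}$.

At $\epsilon=0$ we have $V=S_0$. On $Z_\epsilon$, the ideal $\mathcal J$ is generated by the derivatives of $V$.

By (A3), $X\partial_y\Psi\in\mathcal J$. Subtracting $(\partial_y^2\Psi)^{-1}(X\partial_y\Psi)\cdot\partial_y$ from $X$ gives a field $X'$ tangent to $Z_\epsilon$, with $X'V\in\mathcal J^2$.

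*Straightening the orbits.* Embed $M$ in a Euclidean space, and extend the projection $\pi:Z\to M$ to a smooth map $\Pi$ on phase space. Let $\pi_\epsilon(\rho,t)$ be the point of $M$ nearest to the average $t^{-1}\int_0^t\Pi(\Phi^s\rho)\,ds$. At $\epsilon=0$ it equals $\pi$ on $Z$.

The derivative of the average along $X$ is $[\Pi(\rho')-\Pi(\rho)]/t\in\mathcal J$. Hence $X'\pi_\epsilon\in\mathcal J$. A further correction of $X'$, with coefficients in $\mathcal J$, gives a non-vanishing field $X''$ along the fibres of $\pi_\epsilon$, still with $X''V\in\mathcal J^2$.

Now move each point of $Z$ horizontally over the short geodesic joining its images under $\pi$ and $\pi_\epsilon$. This diffeomorphism is the identity at $\epsilon=0$, and it turns $\pi_\epsilon$ into $\pi$. If $\vartheta$ is the angle along the unperturbed orbits, we now have $\partial_\vartheta V\in\mathcal J^2$.

*Removing the angle.* Differentiating the last relation shows that $dV$ obeys a linear homogeneous equation along each fibre. Its values on a fibre are therefore smooth linear functions of its value at any one point. Integrating $\partial_\vartheta V$ and averaging, we find that the fibre average $W$ of $V$ satisfies

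$$W=V+D(dV,dV),$$

with a smooth symmetric tensor $D$.

We remove the last term by Tougeron's argument [25]. Taylor's formula gives $V(\exp u)=V+dV(u)+R(u,u)$ for a tangent vector $u$. Here $R=O(\epsilon)$, because $V$ is constant at $\epsilon=0$.

Set $u=C\,dV$. Then $V(\exp u)=W$ follows from the equation $C+C^{\sf T}RC=D$. The implicit function theorem solves it for small $\epsilon$, with $C=D$ at $\epsilon=0$. Since $dV=O(\epsilon)$, the map $\exp(C\,dV)$ is a diffeomorphism that reduces to the identity at $\epsilon=0$.

After this change of variables the phase is independent of $\vartheta$. Integrating over $\vartheta$ gives (5).

### A.3 Properties of the reduced integral

At $\epsilon=0$ all our changes of variables are trivial, so the leading density is that of the unperturbed family. Its normalization defines $\mathcal A$ and $\mu$. The leading data in (A1) are covariant under linear canonical maps. All auxiliary choices can be made invariant under a compact group of such maps, which may also reverse the sign of $\epsilon$. This proves (i).

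Each step was a change of variables, an exact integration, or a stationary-phase integration over some of the variables. The leading stationary-phase term does not depend on whether it is computed at once or in stages. For (A1) it is the standard periodic-orbit term, which proves (ii).

For (iii), let $U_\epsilon$ be the canonical transformation, and consider the points $(U_\epsilon\rho,T)$ with $\rho\in Z$. There $d\Psi=O(\epsilon^k)$. Loop actions are canonical invariants, and the two possible closing segments enclose an area $O(\xi^2)$. First-order perturbation theory for the transformed Hamiltonian therefore gives

$$\Psi=S_0-\epsilon^k\oint\bar H\,dt+O(\epsilon^{k+1}).$$

These points lie within $O(\epsilon^k)$ of $Z_\epsilon$, so $V$ has the same expansion. So does $W$, since the changes of variables differ from the identity by $O(\epsilon)$.

Finally we prove (12). If $H_\epsilon$ is analytic, so is $\Psi$. Let $s_2$ denote the second smallest singular value. The function

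$$\Delta=|\nabla\Psi|+s_2(\nabla^2\Psi)$$

is continuous and subanalytic on a compact neighbourhood of $Z\times\{T\}$ times $[0,\epsilon_0]$. At a non-degenerate orbit the kernel of $\nabla^2\Psi$ is one-dimensional, so $\Delta$ vanishes only where $\epsilon=0$.

The Łojasiewicz inequality [26] states that if two continuous subanalytic functions on a compact set satisfy $\{f_1=0\}\subset\{f_2=0\}$, then $|f_1|\ge c|f_2|^{m'}$ for some $c,m'>0$. Hence $\Delta\ge c\epsilon^{m'}$.

On $Z_\epsilon$ we have $|\nabla\Psi|\lesssim|\nabla W|$. Up to terms $O(|\nabla W|)$, the matrix $\nabla^2\Psi$ is congruent there to $\nabla^2W\oplus0\oplus\partial_y^2\Psi$, by a matrix that is bounded together with its inverse. Thus $\Delta\lesssim|\nabla W|+s(\nabla^2W)$. Condition (12) follows for any $m>m'$ and small $\epsilon_0$.
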